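\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Global SSS space-time models: the exact range of $Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}

In global harmonic coordinates the exterior field of a Static Spherically Symmetric source of mass $m$ and radius $R$ contains a second constant $Q$. We determine the exact set of values that $Q$ can take, for given mass and surface area, in three classes of sources. No expansion and no equation of state is used. Perfect fluids whose density does not increase outwards satisfy $(0.136\ldots)\,m<Q<12R/35$, and among those of given mass and area the uniform one is the unique maximizer of $Q$. Perfect fluids with any non-negative density and pressure satisfy $(0.084\ldots)\,m<Q<2R/5$. Anisotropic sources with $P_r+P_t\ge0$ satisfy $0<Q<R/2$. The six constants are optimal and are obtained in closed form. In particular Fock's model, $Q=0$, is not even a limit of regular perfect fluid models of the same mass.
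\end{abstract}

\section{Global SSS models in harmonic coordinates}

With $G=c=1$ and the notation of Bel \cite{Bel1}, we write a Static Spherically Symmetric (SSS) metric as:
\begin{equation}
\label{metric}
ds^2=-A^2dt^2+A^{-2}\left(B^2dr^2+BCr^2d\Omega^2\right), \qquad \frac{dC}{dr}=\frac2r(B-C).
\end{equation}
The second equation says that the Cartesian coordinates built on $r$ are harmonic. The model is global if $A,B,C$ are positive and of class $C^1$ for all $r\ge0$, which includes Lichnerowicz's matching at the boundary $r=R$ of the source, and if they tend to 1 at infinity. The exterior then depends on the mass $m$ and on a length $Q$, defined in (\ref{defQ}) below. For a uniform perfect fluid, the third order series of \cite{Bel1} give:
\begin{equation}
\label{bel}
Q\simeq\frac{12}{35}R-\frac{4}{105}m.
\end{equation}
We ask which values $Q$ can take when the density is not uniform and the field is not weak. The answer is the Theorem that closes Section 5.

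{\it Sources}.- In terms of the area radius $x$ the metric is:
\begin{equation}
ds^2=-A^2dt^2+\frac{dx^2}{s^2}+x^2d\Omega^2, \quad s=\sqrt{1-\frac{2M}{x}}, \quad M=4\pi\int_0^x\rho\,x^2dx,
\end{equation}
and the remaining Einstein equations are:
\begin{equation}
\label{tov}
\frac{d\ln A}{dx}=\frac{M+4\pi x^3P_r}{x^2s^2}, \qquad
\frac{dP_r}{dx}=-(\rho+P_r)\frac{d\ln A}{dx}+\frac2x(P_t-P_r).
\end{equation}
By a source we mean a solution on $x\ge0$ with the following properties. The density $\rho$ and the radial and tangential pressures $P_r,P_t$ are bounded and piecewise continuous, and $P_r$ is continuous. The three of them vanish for $x>a$, where $a$ is the least such radius. Finally $s>0$, $A(\infty)=1$ and $m=M(a)>0$. We consider three nested classes:
\begin{itemize}
\item[I.] Sources with $\rho\ge0$ and $P_r+P_t\ge0$.
\item[II.] Perfect fluids, $P_r=P_t=P$, with $\rho\ge0$ and $P\ge0$.
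\item[III.] Members of II for which $\rho$ is a non-increasing function of $x$.
\end{itemize}

{\it Reduced field equations}.- Let $d\tau=dx/(xs)$, with $\tau=0$ at $x=a$, so that the center is at $\tau=-\infty$. A dot means $d/d\tau$ and a subscript $a$ means the value at $x=a$. We introduce:
\begin{equation}
f=Ax,\qquad g=\frac{\dot A}{A},\qquad H=\frac{\dot f}{f}=s+g,\qquad w=8\pi x^2(P_r+P_t).
\end{equation}
The functions $s,g,H$ are continuous and piecewise $C^1$. At the center $s-1$, $g$ and $H-1$ are $O(x^2)=O(e^{2\tau})$. The definition of $s$ and the first equation (\ref{tov}) read:
\begin{equation}
\label{sdot}
\dot s=\tfrac12(1-s^2)-4\pi x^2\rho, \qquad 8\pi x^2P_r=2sH-s^2-1=H^2-g^2-1.
\end{equation}
Differentiating the last relation and using the second equation (\ref{tov}) gives $\dot H=8\pi x^2P_t-g^2$, that is:
\begin{equation}
\label{Hdot}
\dot H=1-H^2+w.
\end{equation}
For a perfect fluid $w=2(H^2-g^2-1)$, and therefore:
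\begin{equation}
\label{fluid}
\dot H=H^2-1-2(H-s)^2.
\end{equation}

{\it The harmonic radius}.- The 3-metric in parentheses in (\ref{metric}) is $f^2(d\tau^2+d\Omega^2)$. Hence:
\begin{equation}
\label{BC}
B=\frac{f}{kr},\qquad C=\frac{kf}{r},\qquad k=\frac{\dot r}{r}.
\end{equation}
The harmonic condition $d(Cr^2)/dr=2rB$ becomes $(f\dot r)^{\displaystyle\cdot}=2fr$, which we use in either of the forms:
\begin{equation}
\label{harm}
\ddot r+H\dot r-2r=0, \qquad \dot k=2-k^2-Hk.
\end{equation}
For a fluid the system is thus triangular: $s$ drives $H$, and $H$ drives $k$. All our bounds come from this structure.

\section{The vacuum domain}

For $x\ge a$ we put $A=s=e^{-\chi}$, with $\chi>0$. Then:
\begin{equation}
\label{vac}
H=\cosh\chi,\quad \dot\chi=-\sinh\chi,\quad f=\frac{m}{\sinh\chi},\quad \bar r\equiv x-m=m\coth\chi .
\end{equation}
The general solution of (\ref{harm}) is $r=Q+(cm-Q\chi)\coth\chi$, where $c$ and $Q$ are integration constants. The condition $B,C\to1$ at infinity is $c=1$, and in that case:
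\begin{equation}
\label{defQ}
r=\bar r+Q\left(1+\frac{\bar r}{2m}\ln\frac{\bar r-m}{\bar r+m}\right),
\end{equation}
so that $Q$ is the constant of \cite{Bel1}. Fock's model \cite{Fock} is $Q=0$.

Differentiating the general solution we find:
\begin{equation}
H\dot r-r=Q\sinh^2\chi,\qquad Hr-\dot r=(cm-Q\chi)\sinh\chi .
\end{equation}
At any exterior point we have therefore:
\begin{equation}
\label{ratio}
\frac Qr=\frac{kH-1}{H^2-1},\qquad \frac{cm}{r}=\frac{D}{H^2-1},
\end{equation}
where:
\begin{align}
D&=(kH-1)\chi+(H-k)\sinh\chi\nonumber\\
&=k(\chi\cosh\chi-\sinh\chi)+(\sinh\chi\cosh\chi-\chi).
\end{align}
The second form shows that $D>0$ when $k>0$. A solution with $r>0$ and $k>0$ at one point has then $c>0$ and can be rescaled to $c=1$, after which:
\begin{equation}
\label{q}
\frac Qm=q(H,k)\equiv\frac{kH-1}{D}, \qquad \frac{\partial q}{\partial k}=\frac{\sinh^3\chi}{D^2}>0 .
\end{equation}
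We regard $q$ as a function on $H>1$, $k>0$, with $\chi=\operatorname{arccosh}H$. By its construction it is constant along the solutions of (\ref{Hdot}) and (\ref{harm}) when $w=0$.

\section{The source domain}

{\it The regular solution}.- Since $H-1=O(e^{2\tau})$, the equation:
\begin{equation}
r(\tau)=e^\tau-\frac13\int_{-\infty}^\tau\left(e^{\tau-\sigma}-e^{-2(\tau-\sigma)}\right)(H(\sigma)-1)\,\dot r(\sigma)\,d\sigma
\end{equation}
defines a contraction for the norm $\sup e^{-\tau}(|r|+|\dot r|)$ near $\tau=-\infty$. Its fixed point solves (\ref{harm}), and both $r$ and $\dot r$ are $e^\tau(1+O(e^{2\tau}))$. It extends to all $\tau$ by linearity, and $(f\dot r)^{\displaystyle\cdot}=2fr$ shows that $r$ and $\dot r$ remain positive. The second solution $r\int_\tau^0 d\sigma/(fr^2)$ diverges like $e^{-2\tau}$ at the center. The regular solution is thus unique up to a factor, and its $k$ is positive and bounded on $\tau\le0$.

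{\it Comparison}.- Let $H,\tilde H\ge1$ be bounded continuous functions on $\tau\le0$, which need not come from sources. Let $k,\tilde k$ be positive bounded solutions of the corresponding equations (\ref{harm}). Their difference satisfies:
\[
(\tilde k-k)^{\displaystyle\cdot}=-(k+\tilde k+\tilde H)(\tilde k-k)+k(H-\tilde H),
\]
and since it is bounded:
\begin{equation}
\label{comp}
\tilde k(0)-k(0)=\int_{-\infty}^0k\,(H-\tilde H)\exp\left(-\int_\tau^0(k+\tilde k+\tilde H)\,d\sigma\right)d\tau .
\end{equation}
It follows that:
\begin{equation}
\label{mono}
H\ge\tilde H\quad\Longrightarrow\quad k(0)\le\tilde k(0),\quad\mbox{with equality only if } H\equiv\tilde H .
\end{equation}
The same holds with any other end point. For constant $H$ the solution is the constant:
\begin{equation}
\kappa(H)=\tfrac12\left(\sqrt{H^2+8}-H\right).
\end{equation}
As $\kappa(1)=1$, we have $k\le1$ whenever $H\ge1$. Eq. (\ref{comp}) then gives:
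\begin{equation}
\label{cont}
|\tilde k(0)-k(0)|\le\int_{-\infty}^0|H-\tilde H|\,e^\tau d\tau ,
\end{equation}
so that $k(0)$ is continuous under bounded pointwise convergence of $H$.

These results apply to every source of class I. Indeed (\ref{Hdot}) gives $[e^\tau f(H-1)]^{\displaystyle\cdot}=e^\tau fw\ge0$, and $\rho\ge0$ gives $s\le1$. Thus:
\begin{equation}
\label{order}
0<s\le1\le H,\qquad 0<k\le1\qquad\mbox{in class I.}
\end{equation}

We shall also use the elementary comparison theorem for a scalar equation with a locally Lipschitz right-hand side. If $\dot y\ge F(\tau,y)$, $\dot y_0=F(\tau,y_0)$, and $y=y_0$ at one point, then $y\ge y_0$ after that point and $y\le y_0$ before it. The statement with all inequalities reversed holds too.

\section{Matching the two domains}

By (\ref{BC}), the continuity of $B$ and $C$ requires that of $r$ and $\dot r$. So $r$ must be the regular solution on the whole line, and Section 2 shows that exactly one normalization of it has $c=1$.

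This solution does give a global model. Since $g$ and $H$ are continuous, $A$ and $f$ are $C^1$ and $r$ is $C^2$, so that $A,B,C$ are $C^1$ for $r>0$. At the center $g$, $H-k$, $k-1$ and $\dot k$ are $O(r^2)$. The potentials have therefore positive limits there, their $r$-derivatives are $O(r)$, and $B-C=O(r^2)$.

Hence {\it every source has one and only one global model} (\ref{metric}), and:
\begin{equation}
\label{match}
\frac Qm=q(H_a,k_a),\qquad \frac QR=\frac{k_aH_a-1}{H_a^2-1},\qquad H_a=\frac{1-m/a}{\sqrt{1-2m/a}} .
\end{equation}
For given $m$ and $a$, both $Q$ and $Q/R$ increase with $k_a$.

{\it An integral over the source}.- Eqs. (\ref{Hdot}) and (\ref{harm}) imply:
\begin{align}
\label{Z}
Z&\equiv f^2(H^2-1), & \dot Z&=2Hf^2w,\\
\label{W}
W&\equiv f^2(H\dot r-r), & \dot W&=krf^2w .
\end{align}
Both functions vanish at the center, while in the exterior $Z=m^2$ and $W=Qm^2$. Therefore, for any source:
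\begin{equation}
\label{int}
Qm^2=8\pi\int_0^R(P_r+P_t)\,\frac{B^2C^2}{A^2}\,r^4dr .
\end{equation}

{\it A lower bound}.- Suppose that a source of class I satisfies $H\le\bar H$ everywhere. Continue the solution of $\dot H_*=1-H_*^2$, $H_*(0)=H_a$, backwards until it reaches $\bar H$ at some $\tau_*\le0$, and put $H_*=\bar H$ for $\tau<\tau_*$. Since $\dot H\ge1-H^2$, we have $H\le H_*$ on $\tau\le0$, with strict inequality near the center. So $k_a>k_*(0)$ by (\ref{mono}). Now $k_*(\tau_*)=\kappa(\bar H)$, and $q(H_*,k_*)$ is constant on $[\tau_*,0]$. Hence $Q/m>q(\bar H,\kappa(\bar H))$. Using $\kappa\bar H-1=1-\kappa^2$ and $\bar H-\kappa=2(1-\kappa^2)/\kappa$, this is:
\begin{equation}
\label{low}
\frac Qm>\left[\operatorname{arccosh}\bar H+\tfrac12\sqrt{\bar H^2-1}\left(\bar H+\sqrt{\bar H^2+8}\right)\right]^{-1}.
\end{equation}

\section{Particular classes of models}

{\it Anisotropic sources}.- In class I the function $w$ cannot vanish identically, by (\ref{Z}) and $m>0$. So (\ref{int}) gives $Q>0$. Comparison with $\tilde H=1$ gives $k_a<1$, and (\ref{match}) then yields:
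\begin{equation}
\label{I}
0<Q<Q_{\rm I}(a)\equiv\frac{m}{\chi_a+\sinh\chi_a},\qquad \frac QR<\frac1{1+H_a}<\frac12 .
\end{equation}

An energy condition keeps $Q/m$ away from zero. Assume in addition that $P_r\ge0$ and $P_r+2P_t\le\omega\rho$ for a constant $\omega>0$. From (\ref{sdot}), (\ref{Hdot}) and (\ref{order}):
\begin{align*}
(fg)^{\displaystyle\cdot}&=4\pi x^2f(\rho+P_r+2P_t)\le(1+\omega)\,4\pi x^2f\rho,\\
[f(1-s)]^{\displaystyle\cdot}&=4\pi x^2f\rho+f(1-s)\left(H-\tfrac12(1+s)\right)\ge4\pi x^2f\rho .
\end{align*}
Integrating from the center gives $g\le(1+\omega)(1-s)$, or $H-1\le\omega(1-s)$. On the other hand $P_r\ge0$ means $H-1\ge(1-s)^2/(2s)$. Together they give Andr\'easson's inequality $s\ge1/(1+2\omega)$ \cite{And,KS}. So (\ref{low}) holds with $\bar H=1+2\omega^2/(1+2\omega)$. The dominant energy condition allows $\omega=3$, $\bar H=25/7$, for which the bracket in (\ref{low}) is $15.87\ldots$ Thus:
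\begin{equation}
\label{dec}
0\le P_r,P_t\le\rho\quad\Longrightarrow\quad Q>m/16 .
\end{equation}
We do not claim that this last constant is optimal.

{\it Perfect fluids}.- In class II, Eqs. (\ref{fluid}) and (\ref{order}) give:
\begin{equation}
\label{bondi}
\dot H\le H^2-1-2(H-1)^2=(H-1)(3-H).
\end{equation}
As $H\to1$ at the center, $H<3$ everywhere. At the boundary this is Bondi's inequality $2m/a<12\sqrt2-16$ \cite{Bondi}. Taking $\bar H=3$ in (\ref{low}) we obtain:
\begin{equation}
\label{qII}
\frac Qm>q_{\rm II}\equiv\frac{1}{\ln(3+2\sqrt2)+\sqrt2\,(3+\sqrt{17})}=0.084\ldots
\end{equation}

The solution of (\ref{bondi}) with the equality sign and the same boundary value is:
\begin{equation}
\label{HII}
H_{\rm II}=\frac{1+3u}{1+u},\qquad u=\gamma e^{2\tau},\qquad\gamma=\frac{H_a-1}{3-H_a}>0 .
\end{equation}
It describes a ball with pressure but no density, the whole mass lying on its boundary. With $\theta=u\,d/du$, Eq. (\ref{harm}) becomes $(2\theta^2+\theta-1)r+u(2\theta^2+3\theta-1)r=0$. Its regular solution is hypergeometric:
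\begin{equation}
\label{rII}
r_{\rm II}=u^{1/2}\,{}_2F_1\!\left(\frac{5-\sqrt{17}}4,\frac{5+\sqrt{17}}4;\frac52;-u\right),\qquad
k_{\rm II}=2\left.\frac{d\ln r_{\rm II}}{d\ln u}\right|_{u=\gamma}.
\end{equation}
By (\ref{bondi}), $H\ge H_{\rm II}$ on $\tau\le0$. The two functions are not identical, because $s<1$ near the boundary. From (\ref{mono}) and (\ref{match}) we conclude that:
\begin{equation}
\label{QII}
Q<Q_{\rm II}(a)\equiv m\,q(H_a,k_{\rm II}).
\end{equation}

To compare $Q$ with $R$, note that $w\le2(H^2-1)$ for a fluid, so that $Z\ge f^2w/2$. Using (\ref{Z}), (\ref{W}) and $H\ge k$:
\[
(rZ)^{\displaystyle\cdot}=krZ+2Hrf^2w\ge\left(\tfrac12k+2H\right)rf^2w\ge\tfrac52\dot W .
\]
The last step is strict inside any interval where $w>0$, since $H>1$ there. Integration gives $Rm^2>\frac52Qm^2$, or:
\begin{equation}
\label{25}
Q<\frac25R .
\end{equation}

{\it Non-increasing density: the maximum}.- In class III we have $4\pi x^3\rho\le3M$, and (\ref{sdot}) gives:
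\begin{equation}
\label{sIII}
\dot s\ge-(1-s^2).
\end{equation}
Put $E=1+2s-H$. Eqs. (\ref{fluid}) and (\ref{sIII}) give $\dot E\ge(H-2s)^2-1=E(E-2)$. Since $E\to2$ at the center, $E$ stays positive:
\begin{equation}
\label{buch}
H<1+2s .
\end{equation}
At the boundary this is Buchdahl's inequality $s_a>1/3$ \cite{Buch}. Equivalently $H_a<5/3$, or $\beta\equiv(1-s_a)/(1+s_a)<1/2$.

There exists therefore a regular uniform source with the same $m$ and $a$, namely Schwarzschild's interior solution, which we label with a subscript 0. It satisfies (\ref{sIII}) with the equality sign and has $A_0=(3s_a-s_0)/2$. With $v=\beta e^{2\tau}$:
\begin{equation}
\label{unif}
s_0=\frac{1-v}{1+v},\qquad f_0\propto\frac{\sqrt v\,[1-2\beta+(2-\beta)v]}{(1+v)^2},\qquad H_0=\frac{\dot f_0}{f_0}.
\end{equation}
We denote its constant $Q$ by $Q_{\rm III}(a)$.

We now go through the triangular system, on $\tau\le0$. First, (\ref{sIII}) and $s(0)=s_0(0)$ give $s\le s_0$. Second, $H-s\ge H-s_0\ge0$, so that (\ref{fluid}) implies:
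\[
\dot H\le H^2-1-2(H-s_0)^2 .
\]
The function $H_0$ satisfies this with the equality sign and $H_0(0)=H(0)$, whence $H\ge H_0$. Third, (\ref{mono}) gives $k_a\le k_0(0)$. Thus:
\begin{equation}
\label{QIII}
Q\le Q_{\rm III}(a),\qquad \frac QR\le\frac{k_0(0)H_a-1}{H_a^2-1}.
\end{equation}
Equality requires $H\equiv H_0$. Then $s\equiv s_0$ by (\ref{fluid}), and the source is the uniform one.

It remains to estimate $k_0(0)$. From (\ref{harm}):
\begin{equation}
\label{var}
(fke^{2\tau})^{\displaystyle\cdot}=fe^{2\tau}\left[3-(1-k)^2\right].
\end{equation}
With $z=e^{2\tau}$, Eq. (\ref{unif}) can be written:
\[
\frac{f_0}{f_0(0)}=\sqrt z\left[1-\frac{\beta\delta+\delta^2}{1-\beta}\right],\qquad\delta=\frac{\beta(1-z)}{1+\beta z}.
\]
We integrate (\ref{var}), drop the term $(1-k)^2$, and use $(1+\beta z)^{-j}\ge1-j\beta z$ for $j=1,2$:
\begin{align}
1-k_0(0)&\ge\frac{3\beta^2}{2(1-\beta)}\int_0^1\sqrt z\left[(1-z)(1-\beta z)+(1-z)^2(1-2\beta z)\right]dz\nonumber\\
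\label{est}
&=\frac{\beta^2}{1-\beta}\left(\frac{22}{35}-\frac{34}{105}\beta\right)>\frac{22}{35}\beta^2 .
\end{align}
Since $H_a=(1+\beta^2)/(1-\beta^2)$, substitution in (\ref{QIII}) gives, for every source of class III:
\begin{equation}
\label{1235}
\frac QR\le(1-\beta^2)\left[\frac12-\frac{(1+\beta^2)(1-k_0(0))}{4\beta^2}\right]<\frac12-\frac{11}{70}=\frac{12}{35}.
\end{equation}

For small $\beta$ we have $H_0-1=O(\beta^2)$ uniformly, and hence $1-k_0=O(\beta^2)$. The terms dropped in the first line of (\ref{est}) are then $O(\beta^4)$, and the uniform source has $Q/R=12/35-8\beta/105+O(\beta^2)$. As $\beta=m/(2R)+O(m^2/R^2)$, this reproduces both coefficients of (\ref{bel}).

{\it Non-increasing density: the infimum}.- By (\ref{order}) and (\ref{buch}), $0\le H-s<(H+1)/2$. Inserting this in (\ref{fluid}) gives $\dot H\ge-(H+1)(3-H)/2$. We also have $\dot H\ge1-H^2$. Therefore:
\begin{equation}
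\dot H\ge-\Phi(H),\qquad\Phi(H)=(H+1)\min\left\{H-1,\ \tfrac12(3-H)\right\}.
\end{equation}
Let now $H_*$ be the solution of $\dot H_*=-\Phi(H_*)$ with $H_*(0)=H_a$. Then $H\le H_*$ on $\tau\le0$. The two branches of $\Phi$ meet at $H=5/3$, a value which $H_*$ takes at some $\tau_*<0$. For $\tau>\tau_*$ the function $H_*$ obeys the vacuum equation, and for $\tau\le\tau_*$ it is:
\begin{equation}
\label{Hstar}
H_*=\frac{3-v}{1+v},\qquad v=\tfrac12e^{2(\tau-\tau_*)} .
\end{equation}
This is the limit $\beta\to1/2$ of (\ref{unif}), the uniform source with infinite central pressure that Liu \cite{Liu} studied. With $\theta=v\,d/dv$, Eq. (\ref{harm}) becomes $(2\theta^2+3\theta-1)r+v(2\theta+1)(\theta-1)r=0$. The solution with positive bounded $k$ is:
\begin{equation}
r_*=v^\alpha\,{}_2F_1\!\left(\alpha+\tfrac12,\alpha-1;2\alpha+\tfrac52;-v\right),\qquad\alpha=\frac{\sqrt{17}-3}4 .
\end{equation}
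At $v=1/2$ its series alternates after the first term, and gives:
\begin{equation}
K\equiv2\left.\frac{d\ln r_*}{d\ln v}\right|_{v=1/2}=0.7210\ldots
\end{equation}
At the center $H\to1$ while $H_*\to3$, so (\ref{mono}) gives $k_a>k_*(0)$. Since $q(H_*,k_*)$ is constant on $[\tau_*,0]$:
\begin{equation}
\label{qIII}
\frac Qm>q_{\rm III}\equiv q\!\left(\tfrac53,K\right)=\left[\ln3+\frac{4(5-3K)}{3(5K-3)}\right]^{-1}=0.136\ldots
\end{equation}

{\it Models that fill the intervals}.- Fix $m$, let X be any of the three classes, and put $q_{\rm I}=0$. Let $a_{\rm X}$ be the limiting radius, given by $2m/a_{\rm X}=1$, $12\sqrt2-16$ and $8/9$ respectively. The function $Q_{\rm X}(a)$ is continuous for $a>a_{\rm X}$, and:
\begin{equation}
\label{lim}
Q_{\rm X}(a)\to q_{\rm X}m\quad\mbox{as}\quad a\to a_{\rm X}.
\end{equation}
For class I this is seen in (\ref{I}). For the other two it follows from (\ref{cont}), because $H_{\rm II}$ tends to 3 and $H_0$ tends to (\ref{Hstar}) with $\tau_*=0$, both pointwise and boundedly.

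For $b>a_{\rm X}$ and $n\ge3$ consider the mass distribution $M=m(x/b)^n$, $x\le b$. If $\tau$ is measured from $x=b$, it has $s=(1-v)/(1+v)$ with $v=\beta e^{(n-1)\tau}$, so that $s\to1$ on $\tau<0$ as $n\to\infty$. We complete it to a source as follows.

In class III we take $n=3$, and $Q=Q_{\rm III}(b)$.

In class I we take $P_r=0$, and (\ref{tov}) gives a bounded $P_t\ge0$. Then $H=(s+s^{-1})/2$ tends boundedly to 1, and $Q\to Q_{\rm I}(b)$ as $n\to\infty$.

In class II we integrate inwards from $P(b)=0$ the equation:
\begin{equation}
\label{P}
\frac{dP}{dx}=-\frac{x}{s^2}(\rho+P)\left(\frac M{x^3}+4\pi P\right).
\end{equation}
This preserves $P\ge0$, and the coefficients are bounded down to $x=0$. Continuous dependence in the equivalent equation (\ref{fluid}) shows that $H\to H_{\rm II}$ uniformly on bounded intervals of $\tau$. On $x\le b/2$, $\rho$ and $M/x^3$ tend uniformly to zero. So on that interval $P$ converges uniformly to the solution of the limiting equation (\ref{P}) that corresponds to (\ref{HII}). That solution is $\gamma/[2\pi(b^2+\gamma x^2)]$, which is bounded. For large $n$ we have therefore a regular source, and $Q\to Q_{\rm II}(b)$ by (\ref{cont}). All of this is uniform for $b$ in a compact subset of $(a_{\rm X},\infty)$.

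Now let $a>a_{\rm X}$ and $q_{\rm X}m<\hat Q<Q_{\rm X}(a)$. By (\ref{lim}) there are radii $a_{\rm X}<b_1<b_2<a$ with $Q_{\rm X}(b_1)<\hat Q<Q_{\rm X}(b_2)$. Fix $n$ so that the sources above exist for all $b\in[b_1,b_2]$, and so that their values of $Q$ at $b_1$ and $b_2$ lie on opposite sides of $\hat Q$. To give them the radius $a$, replace their density by:
\[
(1-\epsilon)\rho+\epsilon\,\frac{3m}{4\pi a^3},\qquad x\le a,
\]
and recompute the pressures, with $P_r=0$ in class I and from (\ref{P}) with $P(a)=0$ otherwise. The mass and the class are unchanged. By continuous dependence in (\ref{P}) and by (\ref{cont}), these sources exist for all $b\in[b_1,b_2]$ and all small $\epsilon\ge0$, and $Q$ is continuous in $(b,\epsilon)$. For a small $\epsilon>0$ some $b$ gives therefore $Q=\hat Q$.

Finally, the sources with $\epsilon=0$ and large $n$ have $k_a$ as close as we wish to 1 in class I, and to $k_{\rm II}$ in class II. In the weak field limit $H_a=1+2\gamma+O(\gamma^2)$ and, by (\ref{rII}), $k_{\rm II}=1-2\gamma/5+O(\gamma^2)$. The ratio $Q/R$ in (\ref{match}) then approaches $1/2$ and $2/5$ respectively. We saw above that it approaches $12/35$ for uniform sources. We have proved:

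\medskip
\noindent{\bf Theorem.} {\it Sources of mass $m$ and area radius $a$ exist in each class exactly under the condition in the second column. The values taken by $Q$ on those sources are exactly the interval in the third column. Every source of the class obeys the last column, whose constant cannot be lowered.}
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Class & Compactness & Range of $Q$ & Bound by $R$\\ \hline
I & $2m/a<1$ & $0<Q<Q_{\rm I}(a)$ & $Q<R/2$\\
II & $2m/a<12\sqrt2-16$ & $q_{\rm II}\,m<Q<Q_{\rm II}(a)$ & $Q<2R/5$\\
III & $2m/a<8/9$ & $q_{\rm III}\,m<Q\le Q_{\rm III}(a)$ & $Q<12R/35$
\end{tabular}
\end{center}
{\it The end points are those of} (\ref{I}), (\ref{qII}), (\ref{QII}), (\ref{QIII}) {\it and} (\ref{qIII}). {\it In class III the maximum is attained by the uniform source and by no other.}

\section{Discussion}

The compactness limits in the table are due to Bondi \cite{Bondi} and Buchdahl \cite{Buch}, as are the ideas of working with scale invariant variables and of comparing with the uniform source. Our contribution is the last two columns, together with (\ref{low}) and (\ref{dec}).

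The earlier determinations of $Q$ that we know concern a given source or a weak field. Liu \cite{Liu} treated the uniform source with $2m/a=8/9$. His singular model turns out to give the infimum of $Q/m$ over the whole of class III, whatever the radius. Hern\'andez-Pastora, Mart\'{\i}n and Ruiz \cite{HMR} treated regular uniform sources by means of Heun's equation, proved that the resulting metric is $C^1$, and expanded our $Q_{\rm III}(a)$ in powers of $m/a$. The matching for a chosen stellar model is also carried out in \cite{LPP}.

Klioner and Soffel \cite{KlS} allowed an arbitrary spherical source at order $G^2$. For a fluid their Eq. (74) amounts to $Q\simeq\frac25\int_0^a(1-M^2/m^2)\,dx$, from which the weak field versions of (\ref{25}) and (\ref{1235}) can be read. That approximation cannot detect the lower bounds, which are approached by sources with a strongly relativistic core. It also shows that the leading value $12R/35$ is not common to all perfect fluids. It appears so in \cite{Bel1} because the interior series used there make the density uniform at leading order. By the Theorem, $12R/35$ is instead the optimal upper bound in class III, valid at every compactness.

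Eq. (\ref{int}) is an exact form of the relation between $Q$ and the stress quadrupole moment that was found at linear order in \cite{HMR}. A different integral, over all space and without an evident sign, was given by Bel in \cite{Bel2}. The same constant occurs in Logunov's theory of gravitation, where it is restricted by a physicality condition proper to that theory \cite{KC}. We recall that in that literature Avakyan \cite{Ava} argued that it does not vanish for fluid stars. We have not been able to consult his paper, and we claim no priority for (\ref{int}) or for $Q\neq0$ in the fluid case.

It was conjectured in \cite{Bel2} that Fock's model is a limit of compact perfect fluid models in which $Q$ and the size of the source go to zero. Eq. (\ref{qII}) excludes this for non-negative density and pressure: at fixed mass $Q$ stays above $m/12$, whatever happens to the radius or to the equation of state. By (\ref{dec}), anisotropy does not help as long as the pressures lie between 0 and $\rho$.\footnote{Three of the four numerical values tabulated in \cite{Bel2} are incompatible with (\ref{I}). One of them, $Qm^2=0.43$ for a uniform source with $m=0.57$, can be checked against the series of \cite{HMR}, whose published terms give about $0.08$.}

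The exterior metrics with the same $m$ and different $Q$ are isometric, so no invariant measurement confined to the exterior, orbits included, depends on $Q$ \cite{KlS,FPW}. The constant is nevertheless an invariant of the global model. The function $r\cos\vartheta$ is the static solution of $\Box\phi=0$ that is regular everywhere and has a unit uniform gradient at infinity. Outside the source it equals $(\bar r-Qm^2/(3\bar r^2)+\cdots)\cos\vartheta$. Thus $-Qm^2/3$ is the dipole that the source induces in a massless test field, and the Theorem gives the exact range of that response.

\begin{thebibliography}{99}

\bibitem{Bel1} Ll. Bel, {\it Global SSS space-time models}, arXiv:1111.4943.

\bibitem{Fock} V. Fock, {\it The Theory of Space, Time and Gravitation}, Pergamon Press (1964).

\bibitem{And} H. Andr\'easson, J. Differential Equations {\bf 245}, 2243 (2008).

\bibitem{KS} P. Karageorgis and J. G. Stalker, {\it Sharp bounds on $2m/r$ for static spherical objects}, arXiv:0707.3632.

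\bibitem{Bondi} H. Bondi, Proc. Roy. Soc. Lond. A {\bf 282}, 303 (1964).

\bibitem{Buch} H. A. Buchdahl, Phys. Rev. {\bf 116}, 1027 (1959).

\bibitem{Liu} Q. H. Liu, J. Math. Phys. {\bf 39}, 6086 (1998).

\bibitem{HMR} J. L. Hern\'andez-Pastora, J. Mart\'{\i}n and E. Ruiz, {\it Admissible Lichnerowicz coordinates for the Schwarzschild metric}, arXiv:gr-qc/0109031.

\bibitem{LPP} V. Leaker, T. Pitre and E. Poisson, {\it Tidally induced multipole moments of a charged material body}, arXiv:2412.02431.

\bibitem{KlS} S. A. Klioner and M. Soffel, {\it The post-linear Schwarzschild solution in harmonic coordinates: elimination of structure-dependent terms}, arXiv:1403.0024.

\bibitem{Bel2} Ll. Bel, {\it Global SSS space-time models: $M_a$ and $Q$}, arXiv:1205.6049. The $Q$ of that paper is our $Qm^2$.

\bibitem{KC} P. V. Karabut and Yu. V. Chugreev, Theor. Math. Phys. {\bf 84}, 1006 (1990).

\bibitem{Ava} R. M. Avakyan, in {\it Exact Solutions of Einstein's Equations and Their Physical Interpretation} (in Russian), Tartu University (1988), pp. 22--24.

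\bibitem{FPW} P. Fromholz, E. Poisson and C. M. Will, {\it The Schwarzschild metric: It's the coordinates, stupid!}, arXiv:1308.0394.

\end{thebibliography}

\end{document}
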